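\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Nonlinear Codes and the Communication Limits\\ of Coded Distributed Batch Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In coded distributed batch matrix multiplication, two sources upload shares of their matrices to $S$ servers, and a user recovers the products from the answers of any $R$ servers. The leading solutions (Entangled Polynomial, Lagrange and Cross Subspace Alignment codes) all encode linearly. We show that for $n\times n$ matrices linear encoding is strictly suboptimal in communication cost. We then find the optimum over all algebraic codes, whose encoders, servers and decoders may use arbitrary rational functions. With one straggler, as $S,n\to\infty$, the achievable pairs of normalized upload cost $U$ per source and download cost $D$ are exactly those with $U\geq1$, $D\geq1$ and $3U+2D\geq13/2$. Linear encoders require $3U+2D\geq7$. With any number of stragglers, the minimum total cost $2U+D$ is $2S/R+7/4$, against $2S/R+2$ for linear encoders, both up to $\mathcal{O}(1/R+1/n)$. Two new classes of codes attain these limits. Abelian Alignment codes have $D=7/4$ at minimum upload, and Schur Complement codes approach $D=1$ with $U=3/2$. For completely unrestricted codes, we show that the optimal download at minimum upload for products in a finite group is governed by its largest abelian subgroup, which again gives $7/4$ for invertible matrices. We also find the optimal download of $X$-secure algebraic codes when $S\leq2X$.
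\end{abstract}

\section{Introduction}
Coding allows a distributed computation to finish without waiting for stragglers. When the inputs originate at one place and the output is needed at another, much of the price of this protection is paid in communication. Jia and Jafar \cite{CSA} formulated this setting as coded distributed batch matrix multiplication (CDBMM). One source holds $\bA_1,\dots,\bA_L$, another holds $\bB_1,\dots,\bB_L$, and the user must obtain $\bA_1\bB_1,\dots,\bA_L\bB_L$ from any $R$ out of $S$ servers. Their main interest is in square matrices, and their Cross Subspace Alignment (CSA) codes improve the upload--download tradeoffs of Entangled Polynomial (EP) codes \cite{EP} and Lagrange Coded Computing (LCC) \cite{LCC}.

These are comparisons between constructions, and they leave a wide gap to the cut-set bounds. Let $U$ be the upload cost per source and $D$ the download cost, both normalized by the size of the batch. Without stragglers, $(U,D)=(1,1)$ is achieved by giving each product to one server. With a single straggler among many servers, the cut-set bounds still permit $(1,1)$, but the constructions give $(1,2)$ and $(2,1)$ at best. How much communication does straggler tolerance actually require? And is anything lost by encoding linearly, as all of these codes do?

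Both questions turn out to be about commutativity. The product is unchanged when $(\bA,\bB)$ is replaced by $(\bA Z,Z^{-1}\bB)$. A code saves download to the extent that its answers are also unchanged by such substitutions. We show that commuting substitutions can be hidden from the answers at no cost in upload, while the others must be paid for at a rate that can be found exactly. Our contributions are the following.

\begin{enumerate}
\item {\bf AA Codes.} Abelian Alignment (AA) codes achieve $D=7/4$ at the minimum upload cost $U=S/R$, for every $S$ and $R$ (Theorem \ref{thm:codes}). A variant works with zero error for all inputs over every finite field.

\item {\bf SC Codes.} Schur Complement (SC) codes tolerate one straggler with $(U,D)\to(3/2,1)$ (Theorem \ref{thm:codes}). Replication and all linear schemes require $U\geq2$.

\item {\bf Optimality.} Theorem \ref{thm:converse} is a converse for all algebraic codes, over any field and of any degree. It shows that time-sharing between AA and SC codes gives the entire asymptotic tradeoff for one straggler, and that AA codes minimize total communication for any number of stragglers. Linear encoders fall strictly short in both cases (Corollary \ref{cor:region}).

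\item {\bf Unrestricted Codes.} At minimum upload the algebraic restriction can be removed. For products in any finite group, Theorem \ref{thm:group} determines the optimal download to within $6/R$.

\item {\bf Secure Codes.} For $X<S\leq2X$, where secure CSA codes do not apply, the optimal download of $X$-secure algebraic codes tends to $\min\{S+X,7S/4\}/(S-X)$ (Theorem \ref{thm:secure}).
\end{enumerate}

These results concern communication only. In our codes the sources and the user perform block eliminations whose cost is of the same order as a matrix multiplication. Also, for two or more stragglers we determine the minimum total cost but not the whole tradeoff.

\section{Linear Codes, Structured Codes, Converse Bounds}
\subsection{Linear Encoding: EP, LCC and CSA Codes}
Matrix partitioning codes \cite{Dutta,EP} upload linear combinations of the blocks of one matrix. Batch processing codes \cite{LCC,CSA} upload linear combinations of different matrices, and the two approaches can be combined \cite{CSA,Cubic}. In each case the answers are bilinear in the shares and decoding is linear. For a batch of size $L=\ell K_c$, CSA codes achieve
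\[
R=(\ell+1)K_c-1,\qquad U=S/K_c,\qquad D=R/L,
\]
and $\ell=1$ gives LCC codes. In the systematic CSA code with $K_c=1$ and $S=L+1$, there are $L$ servers holding one pair of matrices each and one server holding all pairs, so $(U,D)=(2,1)$. At the other extreme, the sources can simply convey $\bA$ and $\bB$ to the user through an MDS code, with $(U,D)=(S/R,2)$.

\subsection{Nonlinear Encoding: Structured Codes}
K\"orner and Marton \cite{KM} observed that if two sources use the same linear code, then the sum of their codewords encodes the sum of their data. Krithivasan and Pradhan \cite{KP} extended this to functions embedded in abelian groups. Jia and Jafar \cite{SDBMM} used discrete logarithms to turn scalar products and outer products into sums. Malak \cite{Malak} combined nonlinear source maps with K\"orner--Marton codes for matrix products in a two-encoder source network. AA codes belong to this line of work. They exploit the block unipotent matrices, which form an abelian group of dimension $n^2/4$. SC codes exploit the same group in a different way, through nonlinear versions of the checksums of Huang and Abraham \cite{HA}.

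\subsection{Converse Bounds}
The tight recovery threshold bounds for batch processing and for partitioning along the inner dimension \cite{LCC,EP} assume linear encoding. For nonlinear codes, the cut-set argument of \cite{EP} leaves a factor of two. Our converse follows Abelson \cite{Abelson} and Luo and Tsitsiklis \cite{LT} in bounding algebraic communication through second derivatives. Its two other ingredients are a vector analogue of the product Singleton bound \cite{Rand}, and an extension of Schur's theorem that a commutative space of $n\times n$ matrices has dimension at most $n^2/4+1$ \cite{Jacobson}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
 & Upload $U$ & Download $D$ & $3U+2D$\\\hline
LCC codes \cite{LCC} & $2$ & $2$ & $10$\\
CSA codes \cite{CSA} & $\ell+1$ & $1+1/\ell$ & $\geq10$\\
Systematic CSA codes, $K_c=1$ & $2$ & $1$ & $8$\\
Conveying $\bA$ and $\bB$ & $1$ & $2$ & $7$\\\hline
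{\bf AA codes} & $1$ & $7/4$ & $13/2$\\
{\bf SC codes} & $3/2$ & $1$ & $13/2$\\\hline
Converse, linear encoders & $\geq1$ & $\geq1$ & $\geq7$\\
{\bf Converse, all algebraic codes} & $\geq1$ & $\geq1$ & $\geq13/2$\\\hline
\end{tabular}
\caption{\it Communication costs with one straggler, as $S,n\to\infty$.}\label{tab:summary}
\end{table}

Table \ref{tab:summary} summarizes the comparison. Section \ref{sec:problem} states the problem, Section \ref{sec:codes} constructs the codes, and Section \ref{sec:converse} proves their optimality. Unrestricted codes are treated in Section \ref{sec:group} and secure codes in Appendix \ref{sec:secure}.

{\it Notation:} We write $[N]=\{1,\dots,N\}$ and $Y_{\cR}=(Y_s)_{s\in\cR}$. The number of field symbols in a tuple $Y$ is $|Y|$. Two sets \emph{commute} if every element of one commutes with every element of the other.

\section{Problem Statement}\label{sec:problem}
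\subsection{CDBMM for Square Matrices}
We use the model of \cite{CSA}. The sources hold $\bA=(\bA_1,\dots,\bA_L)$ and $\bB=(\bB_1,\dots,\bB_L)$, where all matrices are $n\times n$ over a field $\F$. Put $m=Ln^2$. Server $s\in[S]$ receives $\tA^s=f_s(\bA)$ and $\tB^s=g_s(\bB)$, and answers $Y_s=h_s(\tA^s,\tB^s)$. For every $\cR\subset[S]$ with $|\cR|=R$, the user must be able to compute $\bC=\bA\bB=(\bA_l\bB_l)_{l\in[L]}$ from $Y_\cR$. The costs are
\[
U_A=\frac1m\sum_{s\in[S]}|\tA^s|,\qquad U_B=\frac1m\sum_{s\in[S]}|\tB^s|,\qquad D=\frac1m\max_{|\cR|=R}\sum_{s\in\cR}|Y_s|,
\]
and we set $U=(U_A+U_B)/2$. The batch size $L$ is chosen by the code designer.

\subsection{Algebraic Codes}
Regard the entries of $\bA,\bB$ as indeterminates, and write $\F(\cdot)$ for the field generated over $\F$ by the entries of the argument. A code is \emph{algebraic} if the symbols of $\tA^s$ lie in $\F(\bA)$, those of $\tB^s$ lie in $\F(\bB)$, those of $Y_s$ lie in $\F(\tA^s,\tB^s)$, and the entries of $\bC$ lie in $\F(Y_\cR)$ whenever $|\cR|=R$. Thus every node may perform any finite sequence of additions, subtractions, multiplications and divisions. Such a code is correct on all inputs at which its denominators do not vanish. All the codes of Section 2.1 are algebraic.

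An algebraic code has \emph{linear encoders} if the symbols of all shares are linear forms. Its servers and decoders may still be nonlinear.

\section{AA Codes and SC Codes}\label{sec:codes}
\subsection{AA and SC Codes: Main Result}
\begin{theorem}\label{thm:codes}
Let $n$ be even and let $\F$ be any field.
\begin{enumerate}
\item[(a)] For all $R\leq S$, AA codes are algebraic codes with $U_A=U_B=S/R$ and $D=7/4$. If $\F$ is finite, there is also a code that is correct for every input, with $U_A=U_B=(1+3/n^2)S/R$ and $D=7/4+6/n^2$.
\item[(b)] For $R=S-1\geq1$, SC codes are algebraic codes with
\[
U_A=\frac32+\frac1{2(S-1)},\qquad U_B=U_A+\frac1{2n},\qquad D\leq1+\frac1S+\frac1{2n}.
\]
\end{enumerate}
\end{theorem}

\subsection{Observations}
\begin{enumerate}
\item The denominators in both codes have degree bounded in terms of $n$ and $S$. For uniform inputs over $\F_q$, the probability that any of them vanishes is therefore $\mathcal{O}(1/q)$.
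\item In an SC code each product is assigned to two servers, as in replication. However, each of the two receives only about three quarters of each input matrix, and returns about half of the output.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:codes}}
Let $n=2k$ and divide every matrix $M$ into $k\times k$ blocks $M_{11},M_{12},M_{21},M_{22}$. Define
\[
x(M)=M_{21}M_{11}^{-1},\qquad y(M)=M_{11}^{-1}M_{12},\qquad \sigma(M)=M_{22}-M_{21}M_{11}^{-1}M_{12},
\]
\[
N_-(x)=\begin{bmatrix}I&0\\x&I\end{bmatrix},\quad
N_+(y)=\begin{bmatrix}I&y\\0&I\end{bmatrix},\quad
\overline M=\begin{bmatrix}M_{11}&M_{12}\\0&\sigma(M)\end{bmatrix},\quad
\underline M=\begin{bmatrix}M_{11}&0\\M_{21}&\sigma(M)\end{bmatrix}.
\]
Then $N_\pm(x)N_\pm(x')=N_\pm(x+x')$, and block elimination gives
\begin{equation}\label{eq:ldu}
M=N_-(x(M))\,\overline M=\underline M\,N_+(y(M))=N_-(x(M))\begin{bmatrix}M_{11}&0\\0&\sigma(M)\end{bmatrix}N_+(y(M)).
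\end{equation}

\subsubsection{AA codes}
For one pair $(A,B)$, let $z(B)=B_{12}B_{22}^{-1}$ and $B'=N_+(-z(B))B$. The upper right blocks of $\underline A$ and $B'$ are zero, so each of them consists of $3k^2$ symbols. Moreover,
\begin{equation}\label{eq:aa}
AB=\underline A\;N_+\big(y(A)+z(B)\big)\;B'.
\end{equation}
The user therefore needs only the sum of $y(A)$ and $z(B)$.

Fix an $\F$-linear $(S,R)$ MDS code that maps $L=Re$ symbols to $e$ symbols per server, for example a Reed--Solomon code over $\F$ or over an extension of degree $e$. The first source applies it across the batch to each entry of $(\underline A,y(A))$. The second source does the same with $(B',z(B))$. Each server returns its shares of $\underline A$ and $B'$, and the sum of its shares of $y(A)$ and $z(B)$. By linearity, any $R$ answers determine $\underline A$, $B'$ and $y(A)+z(B)$ for every pair. Each source encodes $4k^2$ symbols per pair and the user retrieves $7k^2$, which gives the stated costs.

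For the zero-error variant over $\F_q$, let the group $\{N_+(y)\}$ act on all $n\times n$ matrices by right multiplication. It sends $[A_1,A_2]$ to $[A_1,A_2+A_1y]$. There are at most $4q^{j(k-j)}q^{n(k-j)}$ matrices $A_1$ of rank $k-j$, as one sees by first choosing the kernel. Each accounts for $q^{(k+j)k}$ orbits. So the number of orbits is at most
\[
4\sum_{j\geq0}q^{3k^2-j^2}<q^{3k^2+3}.
\]
Fix a representative of each orbit, and write every $A$ as its representative times some $N_+(y)$. The index of the representative takes $3k^2+3$ symbols. Treat $B$ in the same way using left multiplication, which has the same number of orbits by transposition. Then \eqref{eq:aa} holds with the representatives in place of $\underline A,B'$, and the same code applies to their indices. This proves (a).

\subsubsection{SC codes}
Let $\Phi(M)=(x(M),M_{11},\sigma(M),y(M))$. By \eqref{eq:ldu}, these $n^2$ symbols determine $M$. Since $AB=N_-(x(A))\,\overline A\,\underline B\,N_+(y(B))$ and the last factorization in \eqref{eq:ldu} is unique,
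\begin{equation}\label{eq:phi}
\Phi(AB)=\Phi(\overline A\,\underline B)+\big(x(A),0,0,y(B)\big).
\end{equation}
Let $J=\left[\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right]$, and let $e_1$ be the first unit vector of length $k$.

\begin{lemma}\label{lem:halves}
A matrix $C$ with algebraically independent entries is a rational function of $C_{11}$, $\sigma(C)$, $y(C)e_1$, $C_{22}$ and $\sigma(JCJ)$.
\end{lemma}
\begin{proof}
Put $P=y(C)$ and $Q=C_{22}^{-1}C_{21}$. The given data determine
\[
PQ=I-C_{11}^{-1}\sigma(JCJ),\qquad QP=I-C_{22}^{-1}\sigma(C),\qquad Pe_1.
\]
The vectors $(QP)^je_1$, $0\leq j<k$, form a basis, because they do so when $C_{11}=C_{21}=C_{22}=I$ and $C_{12}$ is a cyclic shift. The identity $P(QP)^je_1=(PQ)^jPe_1$ gives $P$ on this basis. Finally, $Q=P^{-1}(PQ)$, $C_{12}=C_{11}P$ and $C_{21}=C_{22}Q$.
\end{proof}

Take $L=S(S-1)$ and index the batch as $C^{ij}=A^{ij}B^{ij}$, where $i,j\in[S]$ and $i\neq j$. Each server $i$ has two roles.

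In its first role it receives $\overline{A^{ij}}$, $\underline{B^{ij}}$ and $y(B^{ij})e_1$ for every $j\neq i$, together with the sums $\sum_{j\neq i}x(A^{ij})$ and $\sum_{j\neq i}y(B^{ij})$. Using \eqref{eq:phi}, it computes and returns
\[
\big(C^{ij}_{11},\ \sigma(C^{ij}),\ y(C^{ij})e_1\big)_{j\neq i}\qquad\text{and the checksum}\qquad T_i=\sum_{j\neq i}\Phi(C^{ij}).
\]
Its second role is the same, applied to the pairs $(JA^{ji},B^{ji}J)$, $j\neq i$, and with the vectors $y(\cdot)e_1$ omitted. Here it returns
\[
\big(C^{ji}_{22},\ \sigma(JC^{ji}J)\big)_{j\neq i}\qquad\text{and the checksum}\qquad T_i'=\sum_{j\neq i}\Phi(JC^{ji}J).
\]

Suppose Server $t$ straggles. For $i,j\neq t$, Lemma \ref{lem:halves} recovers $C^{ij}$ from the answers of Servers $i$ and $j$. For each $i\neq t$, the only unknown term of $T_i$ is now $\Phi(C^{it})$, and the only unknown term of $T_i'$ is $\Phi(JC^{ti}J)$. These yield the remaining products.

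Each server receives $6(S-1)k^2+2k^2$ symbols from the first source, and $(S-1)k$ more than that from the second. It returns $(S-1)(n^2+k)+2n^2$ symbols. Normalizing by $m=4S(S-1)k^2$ gives the costs in (b). \qed

\section{Optimality Among Algebraic Codes}\label{sec:converse}
\subsection{Converse: Main Result}
\begin{theorem}\label{thm:converse}
Let $S>R$. Over any field and for any $n$ and $L$, every algebraic code satisfies $U\geq S/R$, $D\geq1$ and
\begin{equation}\label{eq:main}
\frac{3R}{S}\,U+2D\geq\frac{R}{R+1}\left(\frac{13}{2}-\frac2n\right).
\end{equation}
If the code has linear encoders, then
\begin{equation}\label{eq:lin}
\frac{3R}{S}\,U+2D\geq\frac{7R}{R+1}.
\end{equation}
\end{theorem}

Call a pair $(U,D)$ \emph{achievable with one straggler} if some sequence of algebraic codes with $R=S-1$ and $S,n\to\infty$ has limiting costs at most $U$ and $D$.

\begin{corollary}\label{cor:region}
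\begin{enumerate}
\item[(a)] A pair $(U,D)$ is achievable with one straggler if and only if
\[
U\geq1,\qquad D\geq1,\qquad 3U+2D\geq13/2.
\]
\item[(b)] For all $S>R$ and even $n$, the infimum $T^*$ of $U_A+U_B+D$ over algebraic codes satisfies
\[
\frac{2S}R+\frac74-\frac{13}{4(R+1)}-\frac1n\;\leq\; T^*\;\leq\;\frac{2S}R+\frac74.
\]
With linear encoders the infimum lies between $\frac{2S}R+2-\frac{7}{2(R+1)}$ and $\frac{2S}R+2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The corners of the region in (a) are $(1,7/4)$ and $(3/2,1)$. Theorem \ref{thm:codes} achieves both, and dividing the batch between the two codes achieves the segment joining them. Theorem \ref{thm:converse} gives necessity.

For (b), put $u=RU/S\geq1$. By \eqref{eq:main}, $2U+D\geq(\frac{2S}R-\frac32)u+\frac R{R+1}(\frac{13}4-\frac1n)$, and the right side is smallest at $u=1$. The same calculation applies to \eqref{eq:lin}. The upper bounds are attained by AA codes and by conveying $\bA,\bB$, respectively.
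\end{proof}

\subsection{Observations}
\begin{enumerate}
\item One straggler raises the total cost per product from $3n^2$ to $\frac{15}4n^2$ symbols, however many servers there are. Further stragglers cost nothing more to first order, as long as $S/R\to1$.
\item No point of the optimal segment can be approached with linear encoders, even if the servers and the user operate nonlinearly.
\item The bounds hold for every batch size, and they cover every form of matrix partitioning and fast matrix multiplication.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:converse}}
Fix any $R+1$ servers and ignore the others. Let $a,b,d$ be the sums of $|\tA^s|$, $|\tB^s|$, $|Y_s|$ over these servers. We will prove
\begin{equation}\label{eq:goal}
3(a+b)+4d\geq(13-4/n)\,m,
\end{equation}
and that the right side can be replaced by $14m$ for linear encoders. We always have $d\leq\frac{R+1}RDm$, and the average of $a+b$ over all choices of $R+1$ servers is $\frac{R+1}{S}\cdot 2Um$. So \eqref{eq:main} and \eqref{eq:lin} will follow.

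The proof has three steps. A small download forces a large space of matrices whose commutators the servers can compute. A small upload then forces most of those commutators to vanish. Finally, commuting spaces of matrices cannot be large.

We need one definition. Let $p_s:V\to V_s$ and $q_s:W\to W_s$ be linear maps, one pair per server, such that $(p_s)_s$ is injective on $V$ and $(q_s)_s$ is injective on $W$. Their \emph{redundancies} are
\[
\rho_V=\sum_s\rank p_s-\dim V,\qquad\rho_W=\sum_s\rank q_s-\dim W.
\]
A vector-valued bilinear map $\omega$ on $V\times W$ is \emph{robustly local} if for every server $t$ there are bilinear maps $\omega^t_s$ with
\[
\omega(v,w)=\sum_{s\neq t}\omega_s^t(p_sv,q_sw)\qquad\text{for all }v\in V,\ w\in W.
\]

\subsubsection{Commutators are robustly local}
All linear algebra in this proof is over $\K=\F(\bA,\bB)$. Let $\M=(\K^{n\times n})^L$ with componentwise multiplication. It has dimension $m$, and $\bA,\bB$ are invertible elements of it.

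Let $\xi_1,\dots,\xi_{2m}$ be the entries of $(\bA,\bB)$. For directions $w,w'\in\M\times\M$ and $\varphi\in\K$, define
\[
\partial_w\varphi=\sum_iw_i\frac{\partial\varphi}{\partial\xi_i},\qquad
\partial^2_{w,w'}\varphi=\sum_{i,j}w_iw'_j\frac{\partial^2\varphi}{\partial\xi_i\partial\xi_j}.
\]
These derivatives are formal, so they make sense in every characteristic. We have
\[
\partial_{(u,v)}\bC=u\bB+\bA v,\qquad \partial^2_{(u,v),(u',v')}\bC=uv'+u'v.
\]
For each set $\cR$ of $R$ servers, applying the chain rule to its decoder gives linear maps $\Lambda_s$ and a \emph{symmetric} bilinear map $\Gamma$, all depending on $\cR$, such that
\begin{align}
\partial_w\bC&=\sum_{s\in\cR}\Lambda_s\,\partial_wY_s,\label{eq:first}\\
\partial^2_{w,w'}\bC&=\sum_{s\in\cR}\Lambda_s\,\partial^2_{w,w'}Y_s+\Gamma(\partial_wY_\cR,\partial_{w'}Y_\cR).\label{eq:second}
\end{align}
Put $\alpha_s(u)=\partial_{(u,0)}\tA^s$ and $\beta_s(v)=\partial_{(0,v)}\tB^s$. By the chain rule for $h_s$, the vector $\partial_{(u,v)}Y_s$ is a linear function of $(\alpha_s(u),\beta_s(v))$. Because each share depends on only one source, there are also bilinear maps $H_s$ with
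\begin{equation}\label{eq:mixed}
\partial^2_{(u,0),(0,v)}Y_s=H_s(\alpha_s(u),\beta_s(v)).
\end{equation}

By \eqref{eq:first}, $(\alpha_s(u))_{s\in\cR}$ determines $u\bB$. Hence $(\alpha_s)_{s\in\cR}$ is injective, and so is $(\beta_s)_{s\in\cR}$. This holds for every $R$-subset of $[S]$, so averaging gives $U\geq S/R$. Since $w\mapsto\partial_w\bC$ has rank $m$, \eqref{eq:first} also gives $D\geq1$.

For $Z\in\M$, let $w_Z=(\bA Z,-Z\bB)$. These are exactly the directions with $\partial_w\bC=0$. Define
\[
\cZ=\{Z\in\M:\partial_{w_Z}Y_s=0\text{ for all }s\},\qquad
\pi_s(Z)=\big(\alpha_s(\bA Z),-\beta_s(Z\bB)\big)\quad(Z\in\cZ).
\]
Let $g=\dim\cZ$, and let $\rho$ be the redundancy of the maps $\pi_s$, which are jointly injective.

\begin{lemma}\label{lem:comm}
We have $g\geq2m-d$ and $\rho\leq a+b-2m$. The commutator $ZZ'-Z'Z$ is robustly local on $\cZ\times\cZ$, with $p_s=q_s=\pi_s$.
\end{lemma}
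\begin{proof}
Let $d_s\leq|Y_s|$ be the rank of $w\mapsto\partial_wY_s$. By \eqref{eq:first}, every direction in the common kernel of these maps has the form $w_Z$. Hence $g\geq2m-\sum_sd_s\geq2m-d$.

The map $w\mapsto\partial_wY_s$ factors through the image of $(\alpha_s,\beta_s)$, which has dimension at most $|\tA^s|+|\tB^s|$. On that image it has rank $d_s$ and vanishes on $\pi_s(\cZ)$. So $\rank\pi_s\leq|\tA^s|+|\tB^s|-d_s$, and $\rho\leq a+b-\sum_sd_s-g\leq a+b-2m$.

Now let $\cR$ consist of all servers except $t$, and let $Z,Z'\in\cZ$. By the definition of $\cZ$,
\[
\eta:=\partial_{(\bA Z,0)}Y_\cR=\partial_{(0,Z\bB)}Y_\cR,\qquad
\eta':=\partial_{(\bA Z',0)}Y_\cR=\partial_{(0,Z'\bB)}Y_\cR.
\]
Apply \eqref{eq:second} to the directions $(\bA Z,0),(0,Z'\bB)$, then to $(\bA Z',0),(0,Z\bB)$, and subtract. The terms $\Gamma(\eta,\eta')$ and $\Gamma(\eta',\eta)$ cancel. By \eqref{eq:mixed},
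\begin{equation}\label{eq:bracket}
\bA(ZZ'-Z'Z)\bB=\sum_{s\in\cR}\Lambda_s\Big(H_s\big(\alpha_s(\bA Z),\beta_s(Z'\bB)\big)-H_s\big(\alpha_s(\bA Z'),\beta_s(Z\bB)\big)\Big).
\end{equation}
Each summand is bilinear in $\pi_s(Z)$ and $\pi_s(Z')$, and $\bA,\bB$ are invertible.
\end{proof}

\subsubsection{The price of one straggler}
The next lemma says that redundancy must pay twice for the part of the input on which a robustly local map is nontrivial. Its proof uses a slope filtration in the manner of Harder and Narasimhan \cite{HN}.

\begin{lemma}\label{lem:erasure}
If $\omega$ is robustly local, then there are subspaces $V'\subset V$ and $W'\subset W$ such that $\omega(V',W')=0$ and
\[
\codim V'+\codim W'\leq(\rho_V+\rho_W)/2.
\]
\end{lemma}
\begin{proof}
We may assume that all $p_s,q_s$ are onto. Let $\cN$ be the space of tuples $(N_s)_s$ of scalar bilinear forms on $V_s\times W_s$ such that $\sum_sN_s(p_sv,q_sw)=0$ for all $v,w$. For a subspace $V_0\subset V$, define
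\[
\cN(V_0)=\operatorname{span}\big\{(N_s(p_sv,\cdot))_s:\ v\in V_0,\ N\in\cN\big\}\subset\bigoplus_sW_s^*.
\]
This space annihilates the copy of $W$ in $\bigoplus_sW_s$, so its dimension is at most $\rho_W$.

For real $x>0$, let $V(x)$ be a subspace attaining
\[
\psi(x)=\max_{V_0\subset V}\big(x\dim V_0-\dim\cN(V_0)\big).
\]
The function $\psi$ is a maximum of finitely many affine functions. Its slope is $\dim V(x)$ except at finitely many points. Also $\psi(0)=0$ and $\psi(x)\geq x\dim V-\rho_W$. Define $W(y)$ symmetrically. Integrating the slopes gives
\begin{equation}\label{eq:area}
\int_0^\infty\codim V(x)\,dx\leq\rho_W,\qquad\int_0^\infty\codim W(y)\,dy\leq\rho_V.
\end{equation}

We claim that $\omega(V(x),W(y))=0$ whenever $xy<1$. Fix $s$, put $P=p_s(V(x))$ and $Q=q_s(W(y))$, and define
\[
P_0=\{p\in P:N_s(p,Q)=0\ \ \forall N\in\cN\},\qquad Q_0=\{q\in Q:N_s(P,q)=0\ \ \forall N\in\cN\}.
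\]
The subspace $V_0=V(x)\cap p_s^{-1}(P_0)$ has codimension $\dim(P/P_0)$ in $V(x)$. Consider the map $\cN(V(x))\to Q^*$ that restricts the $s^{th}$ component to $Q$. It has rank $\dim(Q/Q_0)$ and vanishes on $\cN(V_0)$. By the maximality of $V(x)$,
\[
\dim(Q/Q_0)\leq\dim\cN(V(x))-\dim\cN(V_0)\leq x\dim(P/P_0).
\]
Symmetrically, $\dim(P/P_0)\leq y\dim(Q/Q_0)$. As $xy<1$, both quotients are zero. So $N_s(P,Q)=0$ for every $N\in\cN$.

Set $\omega_t^t=0$ for all $t$. Every scalar coordinate of the tuple $(\omega_r^t-\omega_r^s)_r$ belongs to $\cN$. Therefore $\omega_s^t=\omega_s^s=0$ on $P\times Q$. Summing over $s$, for a fixed $t$, proves the claim.

Let $c$ be the least value of $\codim V'+\codim W'$ over pairs with $\omega(V',W')=0$. Letting $y$ increase to $1/x$ in the claim shows that $\codim V(x)+\codim W(1/x)\geq c$ for all but finitely many $x$. Integrate this against $\min\{1,x^{-2}\}\,dx$, which has total mass $2$. By \eqref{eq:area}, $2c\leq\rho_W+\rho_V$.
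\end{proof}

\subsubsection{Commuting spaces of matrices}
We state the next lemma in the generality needed in the appendix. An \emph{arc} is a set $\{r,r+1,\dots,r+h-1\}\subset\mathbb{Z}_N$, and we identify it with its starting point $r$. Counting arcs is Katona's cycle method \cite{Katona}.

\begin{lemma}\label{lem:schur}
Let $1\leq h\leq N/2$. Let $P_r$, $r\in\mathbb{Z}_N$, be subspaces of $\M$ such that $P_r$ and $P_{r'}$ commute whenever the arcs $r$ and $r'$ are disjoint. Then
\[
\frac1N\sum_r\dim P_r\leq\left(\max\left\{\frac hN,\frac14\right\}+\frac1n\right)m.
\]
In particular ($N=4$, $h=1$), four pairwise commuting subspaces have total dimension at most $(1+4/n)m$. Both statements hold over any field.
\end{lemma}
\begin{proof}
Give the matrix unit $E_{ij}$ in component $l$ the degree $2^{ln+i}-2^{ln+j}$. This makes $\M$ a graded algebra in which the off-diagonal units have distinct nonzero degrees. Replace each $P_r$ by the span of the highest-degree components of its elements. This preserves dimension. It also preserves commutation, because the highest-degree components of commuting elements commute. Each $P_r$ is now spanned by a set of off-diagonal units and a diagonal subspace of dimension at most $Ln$.

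Fix a component $l$. It remains to show that there are at most $\max\{h,N/4\}n^2$ triples $(r,i,j)$ with $i\neq j$ and $E_{ij}\in P_r$. Let
\[
I_j=\{r:E_{ij}\in P_r\text{ for some }i\neq j\},\qquad O_j=\{r:E_{ji}\in P_r\text{ for some }i\neq j\}.
\]
Off-diagonal units $E_{ij}$ and $E_{ji'}$ never commute. So every arc of $I_j$ meets every arc of $O_j$, that is, $O_j$ is disjoint from $I_j+\{h,\dots,N-h\}$. If $I_j$ and $O_j$ are both nonempty, this sumset is a proper subset of $\mathbb{Z}_N$ and so has at least $|I_j|+N-2h$ elements. In that case $|I_j|+|O_j|\leq2h$.

Suppose $x$ indices have $I_j=\emptyset$, another $y$ have $I_j\neq\emptyset$ and $O_j=\emptyset$, and the remaining $z$ have both sets nonempty. For pairs of indices of the third kind, bound the minimum below by the average. The number of triples is at most
\[
\sum_{i,j}\min\{|O_i|,|I_j|\}\leq Nxy+2h(x+y)z+hz^2\leq\max\{h,N/4\}\,(x+y+z)^2.\qedhere
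\]
\end{proof}

\subsubsection{Arbitrary algebraic codes}
By Lemmas \ref{lem:comm} and \ref{lem:erasure}, there are commuting subspaces $V',W'\subset\cZ$ whose codimensions in $\cZ$ sum to at most $\rho$. Their intersection $P$ has codimension at most $\rho$. The four subspaces $P,P,V',W'$ commute pairwise, so Lemma \ref{lem:schur} gives
\[
4g-3\rho\leq(1+4/n)\,m.
\]
Substituting $g\geq2m-d$ and $\rho\leq a+b-2m$ yields \eqref{eq:goal}.

\subsubsection{Linear encoders}
We first note that for subspaces $V',W'\subset\M$,
\begin{equation}\label{eq:zero}
V'W'=0\quad\Longrightarrow\quad\dim V'+\dim W'\leq m.
\end{equation}
Indeed, suppose the columns of the $l^{th}$ components of $W'$ span a space of dimension $r_l$. Then $\dim W'\leq\sum_lnr_l$ and $\dim V'\leq\sum_ln(n-r_l)$.

With linear encoders the shares have zero second derivatives. So for $Z\in\cZ$ and any $v\in\M$, the vector $\partial^2_{w_Z,(0,v)}Y_s$ is bilinear in $\pi_s(Z)$ and $\beta_s(v)$. For these directions the left side of \eqref{eq:second} is $\bA Zv$, and the term in $\Gamma$ vanishes because $\partial_{w_Z}Y_\cR=0$. Thus $(Z,v)\mapsto Zv$ is robustly local on $\cZ\times\M$.

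By \eqref{eq:zero}, any subspaces of $\cZ$ and $\M$ on which this map vanishes have codimensions summing to at least $g$. Lemma \ref{lem:erasure} therefore gives $2g\leq\rho+b-m$. Using the directions $(u,0)$ instead gives $2g\leq\rho+a-m$. Adding the two,
\[
4(2m-d)\leq4g\leq3(a+b-2m),
\]
that is, $3(a+b)+4d\geq14m$. This proves Theorem \ref{thm:converse}. \qed

\medskip
{\it Remark 1:} If in addition the answers are bilinear and decoding is linear, as for EP, LCC and CSA codes, then the product itself is robustly local on $\M\times\M$. Lemma \ref{lem:erasure} and \eqref{eq:zero} give $a+b\geq4m$. With one straggler, all such schemes therefore have $U\geq2$.

\section{Unrestricted Codes at Minimum Upload}\label{sec:group}
\subsection{Unrestricted Codes: Main Result}
Now let the inputs $\bA_l,\bB_l$ belong to a finite group $G\neq\{1\}$, such as the group $GL_n(\F_q)$ of invertible matrices. The encoders, servers and decoders are arbitrary functions between finite sets, and decoding must be correct for all inputs. The size of a message is the logarithm of the size of its alphabet, and costs are normalized by $L\log|G|$. A code has \emph{minimum upload} if every share takes at most $|G|^{L/R}$ values.

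\begin{theorem}\label{thm:group}
Let $S>R$, let $\mu(G)$ be the largest order of an abelian subgroup of $G$, and put $\gamma=\log\mu(G)/\log|G|$. The infimum $D^*$ of the download cost over all codes with minimum upload satisfies
\[
2-\gamma-\frac6R\;\leq\; D^*\;\leq\;2-\gamma.
\]
For $G=GL_n(\F_q)$ this gives $D^*=7/4+\mathcal{O}(1/R+1/n)$, for every $q$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:group}}
For the last assertion, note that $q^{n^2-2}\leq|GL_n(\F_q)|\leq q^{n^2}$. Block unipotent matrices give $\mu(G)\geq q^{\lfloor n^2/4\rfloor}$. Lemma \ref{lem:schur}, applied to four copies of the span of an abelian subgroup, gives $\mu(G)\leq q^{n^2/4+n}$.

\subsubsection{Achievability}
Let $M$ be an abelian subgroup of order $\mu(G)$. Write $A=A'y$ and $B=zB'$, where $y,z\in M$ and $A',B'$ are coset representatives, and label the cosets by a cyclic group. For any finite abelian group $K$, an additive $(S,R)$ MDS code over $K^e$ exists once $2^e\geq S$. One takes a Reed--Solomon code over a Galois ring of degree $e$ for each cyclic prime-power factor of $K$. With $L=Re$, the AA construction delivers $A'$, $B'$ and $yz$ at minimum upload, with $D=2-\gamma$.

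\subsubsection{Converse}
The argument is related to Forney's observation that good group codes force commutativity \cite{Forney}, but here the code need not have any structure.

Let $\G=G^L$ and $P_s=(\tA^s,\tB^s)$. Fixing $\bB$ shows that any $R$ shares of $\bA$ determine $\bA$, and likewise for $\bB$. At minimum upload, these maps from $\G$ to the products of $R$ alphabets are therefore bijections. So the shares of any $R$ servers can be prescribed freely, and separately for the two sources.

{\it Moves.} Partition a set of $R$ servers into $T$ and $T'$. Suppose the inputs $(\bA,\bB)$ and $(\bA',\bB')$ have the same shares on $T'$ and the same answers on $T$. Then $\bA\bB=\bA'\bB'$, and we call
\[
\bA^{-1}\bA'=\bB\bB'^{-1}
\]
a \emph{$(T,T')$-move}. If the first source's shares on $T'$ are changed identically in both inputs, the hypothesis still holds and the right side is unchanged. Likewise, changing the second source's shares leaves the left side unchanged. So a move depends only on the initial and final shares on $T$. We can therefore perform a $(T,T')$-move and a $(T',T)$-move in either order, from the same initial shares to the same final shares. Hence
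\begin{equation}\label{eq:moves}
\text{every $(T,T')$-move commutes with every $(T',T)$-move.}
\end{equation}

{\it A large set of inputs with equal answers.} For $s\in[R]$, let $\Omega_s$ be a largest fiber of $h_s$, and let $\Omega=\prod_{s\in[R]}\Omega_s$, viewed as a set of inputs. Then $|\Omega|\geq|\G|^{2-D}$. The product $\bA\bB$ is constant on $\Omega$, so $\bA$ determines the point of $\Omega$.

Let $K_s$ be the subgroup generated by the $(\{s\},[R]\setminus\{s\})$-moves. By \eqref{eq:moves}, $K_1,\dots,K_R$ commute pairwise. Starting from a fixed point of $\Omega$ and changing one coordinate at a time, we obtain
\begin{equation}\label{eq:prod}
\bA=\bA^0\,x_1(P_1)\cdots x_R(P_R)\quad\text{on }\Omega,\qquad\text{where }x_s(P_s)\in K_s.
\end{equation}

Let $\Omega^*\subset\Omega$ be a largest subset on which $P_{R+1}$ is constant. Then $\Delta=\log|\Omega|-\log|\Omega^*|$ is at most $\frac2R\log|\G|$. Choose the input uniformly from $\Omega^*$, and put $P_{<s}=(P_1,\dots,P_{s-1})$ and $P_{>s}=(P_{s+1},\dots,P_R)$. By the chain rule,
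\begin{equation}\label{eq:corr}
\sum_{s\in[R]}I(P_s;P_{<s})=\sum_{s\in[R]}I(P_s;P_{>s})=\sum_{s\in[R]}H(P_s)-\log|\Omega^*|\leq\Delta.
\end{equation}

{\it An abelian subgroup.} For $P,P'\in\Omega^*$, put $\delta_r=x_r(P_r)^{-1}x_r(P_r')\in K_r$. Fix $s\in[R]$. Let $K_s^+$ be generated by the elements $\delta_s$ over all pairs with $P_{>s}=P'_{>s}$. Define $K_s^-$ in the same way using pairs with $P_{<s}=P'_{<s}$.

Now let Server $s$ be the straggler, and take $T=\{1,\dots,s-1\}$ and $T'=\{s+1,\dots,R+1\}$. All $R+1$ answers are constant on $\Omega^*$. By \eqref{eq:prod}, a pair of the first kind gives the $(T,T')$-move $\delta_s\prod_{r<s}\delta_r$. A pair of the second kind gives a $(T',T)$-move $\delta'_s\prod_{s<r\leq R}\delta'_r$. These two moves commute by \eqref{eq:moves}, and factors with different indices commute, so $\delta_s\delta_s'=\delta_s'\delta_s$. Thus $K_s^+$ commutes with $K_s^-$. It follows that $M_s=K_s^+\cap K_s^-$ is abelian, and so is $M=M_1\cdots M_R$.

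The coset $x_s(P_s)K_s^+$ is a function of $P_s$. By the definition of $K_s^+$, it is also a function of $P_{>s}$. Its entropy is therefore at most $I(P_s;P_{>s})$. Similarly, the entropy of $x_s(P_s)K_s^-$ is at most $I(P_s;P_{<s})$. These two cosets intersect in $x_s(P_s)M_s$, and by \eqref{eq:prod} the latter cosets together determine $\bA M$. Using \eqref{eq:corr},
\[
\log|\Omega|-\Delta=H(\bA)\leq\log|M|+H(\bA M)\leq\log|M|+2\Delta.
\]
Each of the $L$ projections of $M$ to $G$ is abelian, so $|M|\leq\mu(G)^L$. Dividing by $\log|\G|$ gives $2-D\leq\gamma+6/R$. \qed

\section{Conclusion}
For square matrices, the communication cost of straggler tolerance is governed by the size of commuting spaces of matrices, and it cannot be attained by linear encoding. Among algebraic codes, AA codes asymptotically minimize total communication for any number of stragglers, and together with SC codes they give the full tradeoff for one straggler. Three questions remain open. The first is the rest of the tradeoff for two or more stragglers, where \eqref{eq:main} still holds but SC codes do not apply. The second is whether unrestricted codes over finite fields obey \eqref{eq:main} above the minimum upload. The third is how much of the gain survives when the sources and the user are limited to nearly linear time.

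\appendix
\section{$X$-Secure Codes With $S\leq2X$ Servers}\label{sec:secure}
Chang and Tandon \cite{CT} asked for the minimum download when any $X$ servers must learn nothing about the inputs, all servers respond ($R=S$), and upload is free. Secure CSA codes require $S>2X$. For square matrices and $S\leq2X$, the converse of \cite{SDBMM} gives only $D\geq S/(S-X)$. We answer the question in this range for algebraic codes, allowing coding across the batch as in \cite[Appendix A]{CSA}.

Let $\F$ have characteristic zero. Each source now has its own additional indeterminates, which play the role of noise. An algebraic code is \emph{$X$-secure} if the entries of each source's input are algebraically independent over the field generated by that source's shares at any $X$ servers.

\begin{theorem}\label{thm:secure}
Let $X<S\leq2X$ and $R=S$, and let $n$ be even. The infimum $D^*$ of the download cost over $X$-secure algebraic codes satisfies
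\[
\frac{\min\{S+X,\,7S/4\}-S/n}{S-X}\;\leq\; D^*\;\leq\;\frac{\min\{S+X,\,7S/4\}}{S-X}.
\]
In particular, $D^*\to3$ for two servers and $X=1$.
\end{theorem}
\begin{proof}
Put $h=S-X$. A source can share $h$ symbols securely by evaluating, at $S$ distinct points, a polynomial whose $X$ lowest coefficients are noise and whose next $h$ coefficients are the symbols. This sharing is linear, and all $S$ shares determine the symbols. Using it in place of the MDS code in the AA construction gives $D=\frac74\cdot\frac Sh$.

The second scheme uses multiplicative masks, in the spirit of \cite{BB}. Split a batch of size $Sh$ into $h$ groups of $S$ pairs. For each group, the first source picks a matrix polynomial $K(\theta)$ of degree less than $X$ with noise coefficients, and the second source similarly picks $K'(\theta)$. Server $s$ receives $K(\theta_s)\bA_s$ and $\bB_sK'(\theta_s)$, where the $\theta_s$ are distinct, and returns their product. The $2X$ matrix coefficients of $K$ and $K'$ reach the user through the linear sharing above, so the user can remove the masks. Any $X$ servers see independent generic masks, and their shares of the coefficients are hidden by fresh noise. So the code is $X$-secure, and $D=1+2X/h=(S+X)/h$.

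For the converse, include the noise among the variables $\xi_i$ and in $\K$. Equations \eqref{eq:first}--\eqref{eq:mixed} remain valid. Identify the servers with $\mathbb{Z}_S$ and fix an arc $r$ of length $h$, so that $X$ servers lie outside it. By security and the Jacobian criterion for algebraic independence, every $u\in\M$ extends to a direction $\hat u$ in the variables of the first source with $\alpha_s(\hat u)=0$ for all $s$ outside the arc. Choose $\hat u$ linearly in $u$, and choose $\hat v$ in the same way for the second source. Define
\[
P_r=\{Z\in\M:\ \partial_{(\hat u,-\hat v)}Y_{[S]}=0\ \text{ for }u=\bA Z,\ v=Z\bB\}.
\]
The map $(u,v)\mapsto\partial_{(\hat u,-\hat v)}Y_{[S]}$ has rank at most $\sum_{s\in\text{arc }r}|Y_s|$. By \eqref{eq:first}, $u\bB=\bA v$ on its kernel. So $\dim P_r\geq2m-\sum_{s\in\text{arc }r}|Y_s|$.

Let $Z\in P_r$ and $Z'\in P_{r'}$, where the arcs $r,r'$ are disjoint. The derivation of \eqref{eq:bracket} applies to their extended directions. Every server lies outside at least one of the two arcs, so every term on the right side vanishes. Hence $ZZ'=Z'Z$. Averaging over $r$ and applying Lemma \ref{lem:schur} with $N=S$ gives
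\[
2-\frac hS\,D\leq\max\left\{\frac hS,\frac14\right\}+\frac1n,
\]
which rearranges to the stated lower bound.
\end{proof}

\end{document}
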